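\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Chi}{\overline \chi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FFn}{{\mathbb{F}_q^{\,n}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The finite field method, \\ one equation at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Ardila's finite field formula for the Tutte polynomial of a
hyperplane arrangement by a single induction, whose step is the
elimination of one unknown. There is no need to show first that the
arrangement reduces correctly modulo large primes; this becomes a
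consequence. We then deduce Ardila's limit formula for deformations of
the braid arrangement by cutting a cycle out of an interval.
\end{abstract}

\section{Introduction.}\label{sec:intro}

When a real hyperplane arrangement has integer equations, one can learn
a great deal about it by reading those equations in a finite field and
counting points. The two basic results are the following. In both, $\A$
is an arrangement of rank $r$ in $\RR^n$ with integer equations, $q$ is
a power of a sufficiently large prime, and $\A_q$ is the arrangement in
$\FFn$ with the same equations.

\begin{theorem}\label{th:char}
(Athanasiadis \cite{At96}, after Crapo and Rota \cite{CR70})
Exactly $\chi_{\A}(q)$ points of $\FFn$ avoid all the hyperplanes of
$\A_q$, where $\chi_{\A}$ is the characteristic polynomial of $\A$.
\end{theorem}

\begin{theorem}\label{th:main}
(Ardila \cite[Theorem 3.3]{Ar07}; also Welsh and Whittle \cite{WW99})
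If $h(p)$ counts the hyperplanes of $\A_q$ through $p$, then the
coboundary polynomial of $\A$ satisfies
$$
q^{n-r}\,\Chi_{\A}(q,t)=\sum_{p\,\in\,\FFn} t^{h(p)}.
$$
\end{theorem}

The second theorem determines the whole Tutte polynomial, and contains
the first as the case $t=0$. The simplest proof of it that we know
\cite{Ar07,Ar15} has two stages. One first shows that $\A$
\emph{reduces correctly}: every set of its equations has the same rank,
and is equally solvable or unsolvable, over $\RR$ and over $\FF_q$. This
is done by expressing rank and solvability through minors; see
\cite[Section 3.2]{Ar07} or \cite[Proposition 5.13]{St07}. Finer
treatments use elementary divisors \cite{KTT} or Gr\"obner bases
\cite{PT}. One then counts in two ways the pairs formed by a point and a
set of hyperplanes through it.

Our aim is to replace the two stages by one. We use the last equation to
eliminate an unknown from the others. This gives the same recursion for
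the two sides of the formula, although they are defined over different
fields, and it excludes only the primes dividing one coefficient. The
proof needs no determinants, no criterion for solvability, no
intersection poset, and no notion of rank or dimension over $\FF_q$. The
saving lies in these prerequisites. The double count by itself takes
only a few lines, and for a reader who takes correct reduction for
granted, our induction is not shorter than it.

The recursion is deletion-contraction, which is the classical way to
recognize an evaluation of the Tutte polynomial \cite{BO92,Gr76}. Ardila
uses it in the opposite direction, deriving it from Theorem
\ref{th:main} in \cite[Proposition 3.6]{Ar07}. Our observation is that,
when it is performed on the integer equations themselves, it also takes
care of the change of field.

Section \ref{sec:arr} fixes the notation. Section \ref{sec:tutte} proves
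Theorem \ref{th:main} and records some by-products. In Section
\ref{sec:braid} we apply the theorem to give a short proof of the limit
formula from which the enumerative results of \cite{Ar07} on trees,
semiorders and Dyck paths are derived. None of our proofs relies on a
cited result.

\section{Arrangements and their equations.}\label{sec:arr}

An \emph{arrangement} $\A$ in $\RR^n$ is a finite set of affine
hyperplanes. A subset $\B\subseteq\A$ is \emph{central} when
$\cap\B\neq\emptyset$, and then its \emph{rank} is
$r(\B)=n-\dim\cap\B$. The largest of these numbers is the rank $r$ of
$\A$.

Eliminating an unknown can make two equations coincide, or turn an
equation into $0=0$ or $0=1$. We allow all of this from the start.

\begin{defin}
A \emph{system} in $n\geq 0$ unknowns is a finite list $L$ of
polynomials of degree at most one in $\ZZ[x_1,\ldots,x_n]$. Repeated
entries and constant entries, including $0$, are permitted.
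\end{defin}

A sublist $B\subseteq L$ is specified by a set of positions in $L$. We
write $V(B)$ for the set of common zeros of its entries in $\RR^n$, so
that $V(\emptyset)=\RR^n$. An arrangement with integer equations gives a
system, with one entry for each hyperplane.

\section{Computing the Tutte polynomial.}\label{sec:tutte}

\subsection{The two sides of the formula.}

Following \cite{Ar07}, the \emph{coboundary polynomial} of $\A$ is
$$
\Chi_{\A}(q,t)=\sum_{\B\subseteq\A\ \mathrm{central}}
q^{r-r(\B)}(t-1)^{|\B|}.
$$
It carries the same information as the \emph{Tutte polynomial}
$$
T_{\A}(x,y)=(y-1)^{-r}\,\Chi_{\A}\big((x-1)(y-1),y\big).
$$

\begin{defin}
For a system $L$ in $n$ unknowns and a prime power $q$, let
$$
W_L=\sum_{\substack{B\subseteq L\\ V(B)\neq\emptyset}}
q^{\dim V(B)}(t-1)^{|B|},
\qquad\qquad
N_L=\sum_{p\,\in\,\FFn}t^{h_L(p)},
$$
where $h_L(p)$ is the number of entries of $L$ that vanish at $p$.
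\end{defin}

Thus $W_L$ is defined by real zeros, and $N_L$ by zeros over $\FF_q$.
If $L$ is the system of an arrangement $\A$, then
$W_L=q^{n-r}\,\Chi_{\A}(q,t)$.

\subsection{The finite field method.}

\begin{theorem}\label{th:systems}
For every system $L$, we have $W_L=N_L$ whenever $q$ is a power of a
sufficiently large prime.
\end{theorem}

\noindent\emph{Proof.} We use induction on the length of $L$, for all
$n$ at once. If $L$ is empty, both sides are $q^n$. Otherwise $L$ is
obtained by appending an entry $e$ to a shorter system $L'$.

Suppose that $e$ is constant. If $e=0$, appending it multiplies both
sides by $t$. If $e\neq0$, it vanishes nowhere, over $\RR$ or in a
characteristic not dividing $e$, and appending it changes neither side.

Now suppose that some unknown, say $x_n$, has coefficient $c\neq0$ in
$e$. Replace each entry $f$ of $L'$ by $cf-c_fe$, where $c_f$ is the
coefficient of $x_n$ in $f$. This gives a system $L''$ in
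$x_1,\ldots,x_{n-1}$. Over any field in which $c\neq0$, forgetting $x_n$
is an affine bijection from the hyperplane $e=0$ onto $(n-1)$-space, and
on this hyperplane $f$ vanishes exactly where $cf-c_fe$ does. Therefore,
if the characteristic of $\FF_q$ does not divide $c$,
$$
W_L=W_{L'}+(t-1)\,W_{L''}
\qquad\mbox{and}\qquad
N_L=N_{L'}+(t-1)\,N_{L''}.
$$
In the first equation, the last term collects the sublists containing
$e$. In the second, the points with $e=0$ contribute $N_{L''}$ to
$N_{L'}$, and appending $e$ multiplies their contribution by $t$. Since
$L'$ and $L''$ are shorter than $L$, the right-hand sides agree in all
sufficiently large characteristics. $\Box$

\medskip

It remains to observe that counting equations is the same as counting
hyperplanes.

\medskip

\noindent\emph{Proof of Theorem \ref{th:main}.} Let $L$ be the system of
$\A$. Apply Theorem \ref{th:systems} to each sublist $B$ of $L$, and
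compare the coefficients of $t^{|B|}$:
\begin{equation}\label{eq:zeros}
\#\{\mbox{common zeros of $B$ in $\FFn$}\}=
\begin{cases}
q^{\dim V(B)} & \mbox{if } V(B)\neq\emptyset,\\
0 & \mbox{otherwise.}
\end{cases}
\end{equation}
So each entry of $L$ has $q^{n-1}$ zeros, and any two entries have fewer
in common. The entries thus define distinct hyperplanes in $\FFn$. Hence
$h_L=h$, and $W_L=N_L$ is the required formula. $\Box$

\medskip

\noindent\emph{Example.} The system $L=(x,\,y,\,x+y-6)$ describes the
sides of a triangle. Eliminating $y$ with the last entry gives
$L''=(x,\,6-x)$, and eliminating $x$ from $L''$ leaves the constant
$-6$. All the coefficients $c$ in the recursion are $\pm1$. So in every
characteristic other than $2$ and $3$,
$$
N_L=W_L=q^2+3q(t-1)+3(t-1)^2.
$$
In characteristics $2$ and $3$ the triangle shrinks to a point.

\subsection{Consequences and variants.}

\subsubsection{Correct reduction}

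Equation (\ref{eq:zeros}) says that the central subsets, and their
ranks, are the same over $\RR$ and over $\FF_q$. These data determine
the poset of non-empty intersections: for central $B$ and $C$, we have
$V(B)\subseteq V(C)$ exactly when $B\cup C$ is central and has the same
rank as $B$, and likewise over $\FF_q$. We have thus recovered the
statement with which the usual proof begins.

\subsubsection{Arrangements given over a finite field}

Suppose that the entries of $L$ have coefficients in $\FF_q$, and that
$V(B)$ and its dimension are taken in $\FFn$. The induction goes through
unchanged. Only one field is now involved, so nothing has to be
excluded. This gives the formula of Theorem \ref{th:main} for every
arrangement over every finite field, as stated in
\cite[Theorem 5.2]{Ar17}. In particular, for an integer arrangement the
formula holds whenever the reduction is correct, however small $q$ may
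be.

\section{Deformations of the braid arrangement.}\label{sec:braid}

Fix a non-empty finite set $A$ of integers. Let $\E_n$ be the
arrangement in $\RR^n$ of the hyperplanes $x_i-x_j=a$, for $i<j$ and
$a\in A$. For $n\geq1$ its rank is $n-1$. The sets $\{1\}$, $\{0,1\}$,
$\{-1,1\}$ and $\{-1,0,1\}$ give the Linial, Shi, semiorder and Catalan
arrangements. We write $[n]=\{1,\ldots,n\}$.

\begin{theorem}\label{th:limit}
(Ardila \cite[Theorem 4.11]{Ar07})
Let
$$
A_k=\sum_{n\geq0}\ \sum_{f:[n]\to[k]}t^{a(f)}\,\frac{x^n}{n!},
$$
where $a(f)$ counts the pairs $i<j$ with $f(i)-f(j)\in A$. Then
$A_k/A_{k-1}$ converges to a series $\lambda\in\QQ[t][[x]]$, in the
sense that the coefficient of each power of $x$ is eventually constant,
and
$$
1+q\sum_{n\geq1}\Chi_{\E_n}(q,t)\,\frac{x^n}{n!}=\lambda^q.
$$
\end{theorem}

Here $q$ is an indeterminate, and
$\lambda^q=\sum_{j\geq0}\binom qj(\lambda-1)^j$.

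The proof in \cite{Ar07} does not use the finite field method. It
encodes the central subarrangements by graded graphs, as Postnikov and
Stanley did for the characteristic polynomial \cite{PS00}, and
decomposes those graphs. Bernardi \cite{Be18} also starts from graphs
that encode the central subarrangements, and relates them to a
one-dimensional gas by a Mayer expansion. We will not need to describe
the central subarrangements at all. Theorem \ref{th:main} counts points
with coordinates on a cycle, $A_k$ counts points with coordinates in an
interval, and the two counts can be compared directly.

\subsection{Cutting a cycle out of an interval.}

For a finite directed graph $X$, with loops allowed, let
$$
Z(X)=\sum_{n\geq0}\ \sum_{f:[n]\to X}t^{a(f)}\,\frac{x^n}{n!},
$$
where $f$ takes values in the vertices of $X$, and $a(f)$ counts the
pairs $i<j$ with an arrow from $f(i)$ to $f(j)$. Sorting the maps into a
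disjoint union $X\sqcup Y$ by the set $f^{-1}(X)$ shows that
$Z(X\sqcup Y)=Z(X)Z(Y)$.

Let $P_k$ have vertex set $[k]$, with an arrow from $u$ to $v$ when
$u-v\in A$. Then $Z(P_k)=A_k$. For any positive integer $q$, let $C_q$
have vertex set $\ZZ/q\ZZ$, with an arrow from $u$ to $v$ when $u-v$ is
the residue of an element of $A$.

Fix $m\geq1$ with $A\subseteq[-m,m]$. Fix also a degree $d$, put
$M=(d+1)m$, and write $\equiv$ for equality of series modulo $x^{d+1}$.

\begin{proposition}\label{pr:cut}
For all integers $k,q\geq M$ we have $A_{k+q}\equiv A_k\,Z(C_q)$.
\end{proposition}

\noindent\emph{Proof.} We must compare $Z(P_{k+q})$ with
$Z(P_k\sqcup C_q)$. Every vertex of either graph has a residue modulo
$q$. Fix $n\leq d$ and $g:[n]\to\ZZ/q\ZZ$. It suffices to match the maps
into the two graphs whose residues are given by $g$, preserving $a(f)$.

The $d+1$ blocks $\{s+1,\ldots,s+m\}$, for $s=0,m,\ldots,dm$, are
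disjoint modulo $q$, so the image of $g$ misses one of them. For this
$s$, define a bijection $\phi$ from the vertices of $P_{k+q}$ to those
of $P_k\sqcup C_q$ by
$$
\phi(u)=
\begin{cases}
u\in P_k & \mbox{if } u\leq s,\\
u \bmod q\in C_q & \mbox{if } s<u\leq s+q,\\
u-q\in P_k & \mbox{if } u>s+q.
\end{cases}
$$
It preserves residues, so $f\mapsto\phi\circ f$ matches the two sets of
maps.

A map $f:[n]\to P_{k+q}$ with residues $g$ takes its values in the three
intervals
$$
[1,\,s],\qquad [s+m+1,\,s+q],\qquad [s+q+m+1,\,k+q].
$$
No arrow joins two of them, since they are more than $m$ apart. No arrow
joins their images either: the middle one lies in $C_q$, and the other
two are more than $m$ apart in $P_k$. On each outer interval $\phi$ is a
translation. For $u,v$ in the middle interval and $a\in A$ we have
$|u-v-a|<q$, so $q$ divides $u-v-a$ exactly when $u-v=a$. Hence
$a(\phi\circ f)=a(f)$. $\Box$

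\subsection{The limit formula.}

\noindent\emph{Proof of Theorem \ref{th:limit}.} Each $A_k$ has constant
term $1$, so we may put $\rho_k=A_k/A_{k-1}$. For $k,l>M$, Proposition
\ref{pr:cut} gives
$$
\rho_{k+l}\equiv\frac{A_k\,Z(C_l)}{A_{k-1}\,Z(C_l)}=\rho_k,
$$
and by symmetry $\rho_{k+l}\equiv\rho_l$. Since $d$ is arbitrary, the
limit $\lambda$ exists, and $\rho_k\equiv\lambda$ for $k>M$. For every
integer $q\geq M$, the proposition now gives
$$
Z(C_q)\equiv A_{M+q}/A_M=\rho_{M+1}\cdots\rho_{M+q}\equiv\lambda^q.
$$

Let $q$ be a large prime and let $1\leq n\leq d$. A map $f:[n]\to C_q$
is a point of $\FFn$, and it satisfies exactly $a(f)$ of the equations
of $\E_n$. By Theorem \ref{th:main}, the coefficient of $x^n/n!$ in
$Z(C_q)$ is $q\,\Chi_{\E_n}(q,t)$. This polynomial in $q$ therefore
agrees, at infinitely many values of $q$, with the coefficient of
$x^n/n!$ in $\lambda^q$. The latter is also a polynomial in $q$, so the
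two are equal. $\Box$

\section{Acknowledgments.}

The theorems reproved here belong to the authors named with them.
Allowing repeated and degenerate hyperplanes, so that contraction is
always possible, is a standard device, discussed in
\cite[Section 2]{Ar07}. Treating deformations of the braid arrangement
by placing the coordinates around a cycle is an idea of Athanasiadis
\cite{At96}. For $t=0$, Forge and Zaslavsky \cite{FZ07} studied the
counts on the interval and on the cycle, and gave deletion-contraction
recursions for both. Proposition \ref{pr:cut} is an exact, formal
version of a familiar principle of statistical mechanics: the free
energy per site does not depend on the boundary conditions.

\begin{thebibliography}{99}

\bibitem{Ar07} F. Ardila, Computing the Tutte polynomial of a hyperplane
arrangement, \emph{Pacific J. Math.} {\bf 230} (2007), 1--26. Numbering
as in arXiv:math/0409211.

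\bibitem{Ar15} F. Ardila, Algebraic and geometric methods in enumerative
combinatorics, arXiv:1409.2562, Section 7.6.4.

\bibitem{Ar17} F. Ardila, Tutte polynomials of hyperplane arrangements
and the finite field method, arXiv:1710.01424.

\bibitem{At96} C. A. Athanasiadis, Characteristic polynomials of
subspace arrangements and finite fields, \emph{Adv. Math.} {\bf 122}
(1996), 193--233.

\bibitem{Be18} O. Bernardi, Deformations of the braid arrangement and
trees, \emph{Adv. Math.} {\bf 335} (2018), 466--518; arXiv:1604.06554.

\bibitem{BO92} T. Brylawski and J. Oxley, The Tutte polynomial and its
applications, in \emph{Matroid Applications}, Cambridge University
Press, 1992, 123--225.

\bibitem{CR70} H. Crapo and G.-C. Rota, \emph{On the Foundations of
Combinatorial Theory: Combinatorial Geometries}, MIT Press, 1970.

\bibitem{FZ07} D. Forge and T. Zaslavsky, Lattice point counts for the
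Shi arrangement and other affinographic hyperplane arrangements,
\emph{J. Combin. Theory Ser. A} {\bf 114} (2007), 97--109;
arXiv:math/0609051.

\bibitem{Gr76} C. Greene, Weight enumeration and the geometry of linear
codes, \emph{Stud. Appl. Math.} {\bf 55} (1976), 119--128.

\bibitem{KTT} H. Kamiya, A. Takemura and H. Terao, Periodicity of
non-central integral arrangements modulo positive integers,
arXiv:0803.2755.

\bibitem{PT} E. Palezzato and M. Torielli, Combinatorially equivalent
hyperplane arrangements, arXiv:1906.05463.

\bibitem{PS00} A. Postnikov and R. P. Stanley, Deformations of Coxeter
hyperplane arrangements, \emph{J. Combin. Theory Ser. A} {\bf 91}
(2000), 544--597.

\bibitem{St07} R. P. Stanley, An introduction to hyperplane
arrangements, in \emph{Geometric Combinatorics}, IAS/Park City Math.
Ser. {\bf 13}, Amer. Math. Soc., 2007, 389--496.

\bibitem{WW99} D. J. A. Welsh and G. P. Whittle, Arrangements, channel
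assignments, and associated polynomials, \emph{Adv. in Appl. Math.}
{\bf 23} (1999), 375--406.

\end{thebibliography}

\end{document}
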